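# Sharp percolation and broadcast times in mobile geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider geometric random graphs on a Poisson system of Brownian particles of intensity $\lambda$, including the Gilbert graph and the standard scale-free models. We determine the tail of the time until a given vertex joins an infinite component. For the supercritical Gilbert graph it is exponential when $d\ge3$, and in the plane it equals $\exp\{-(2\pi+o(1))(\sqrt\lambda-\sqrt{\lambda_c})^2\,t/\log t\}$. For general models the planar constant is $2\pi$ times the squared Hellinger distance to the non-percolating phase. We also prove a law of large numbers for the broadcast time on a torus of volume $n$. In the plane this time is $(1+o(1))\log n\log\log n/(2\pi\lambda)$. The main tool is a hitting estimate for arbitrary increasing events, proved without multi-scale analysis.

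## 1. Introduction

### 1.1 The model

Let $d\ge2$. Particles form a Poisson process of intensity $\lambda$ on $\mathbb R^d$. They carry independent uniform marks in $(0,1]$ and move as independent standard Brownian motions. Each pair has independent uniform variables $U^0,U^1,\dots$. During $[k,k+1)$, two particles with current displacement $z$ and marks $u,v$ are adjacent when
$$U^k<p(z;u,v):=\varphi\big(|z|^d/g(u,v)\big).$$
These are the dynamics of Gracar and Grauer [GG]. We assume throughout that:

- $\varphi:[0,\infty)\to[0,1]$ is nonincreasing, and is positive and continuous at $0$;
- $g:(0,1]^2\to(0,\infty)$ is symmetric, continuous and nonincreasing in each variable;
- for some $a>0$ and $0\le b<1$,
$$p(z;u,v)\le C(uv)^{-b}|z|^{-d-a}.\tag{1.1}$$

Two cases are of special interest.

**(G)** The supercritical Gilbert graph: $\varphi=\mathbf 1_{[0,1]}$, $g$ is constant, and $\lambda>\lambda_c$.

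**(U)** The ultrasmall scale-free models: $\varphi(x)\ge c(1\wedge x^{-\delta})$ and $g(u,v)\ge c(u\wedge v)^{-\gamma}$, where $\delta>1$, $\frac{\delta}{\delta+1}<\gamma<1$, and $\lambda>0$ is arbitrary. Examples are the soft Boolean model, $g=(u^{-\gamma/d}+v^{-\gamma/d})^d$, and the age-dependent random connection model, $g=(u\wedge v)^{-\gamma}(u\vee v)^{\gamma-1}$, both with $\varphi(x)\asymp1\wedge x^{-\delta}$.

Add a particle at the origin, the *root*, with its own mark and Brownian motion. Let $T_{\rm det}$ be the first time it has a neighbour, and $T_{\rm perc}$ the first time its component is infinite. On the torus of volume $n$, the root holds a message that spreads instantly through components. Let $T_{\rm bc}$ be the first time every vertex has the message. Put
$$\sigma(t)=t/\log t\quad(d=2),\qquad \sigma(t)=t\quad(d\ge3).$$

### 1.2 Previous results

For (G), Peres, Sinclair, Sousi and Stauffer [PSSS] proved
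$$e^{-C\sigma(t)}\le \mathbb P(T_{\rm perc}>t)\le \exp\{-ct/\log^{3+6/d}t\},$$
and $T_{\rm bc}=O(\log n(\log\log n)^{3+6/d})$ with high probability. They also showed that $-\log\mathbb P(T_{\rm det}>t)\sim2\pi\lambda t/\log t$ in the plane. Srinivasan, Dhara and Honnappa [SDH] recently improved the broadcast bounds to
$$c\log n\le T_{\rm bc}\le C\log n(\log\log n)^2,$$
in a setting that also allows manifolds and drifts.

For (U), [GG] gives $\mathbb P(T_{\rm perc}>t)\le\exp(-ct^{1/c})$, and states that $T_{\rm bc}=O(\log n(\log\log n)^\epsilon)$ for every $\epsilon>0$.

To our knowledge, the correct order of neither $\log\mathbb P(T_{\rm perc}>t)$ nor $T_{\rm bc}$ was known throughout (G) or (U), in any dimension.

### 1.3 New results

Say that a measurable function $\rho:(0,1]\to[0,\lambda]$ *percolates* if the static graph on a Poisson process of intensity $dx\,\rho(u)du$ has an infinite component with positive probability. Define
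$$H(\lambda)=\inf\Big\{\int_0^1\big(\sqrt\lambda-\sqrt{\rho(u)}\big)^2du:\ \rho\text{ does not percolate}\Big\}.$$
If $g$ is constant, only $\int\rho$ matters for percolation, and convexity gives $H(\lambda)=(\sqrt\lambda-\sqrt{\lambda_c})_+^2$. In case (U), $H(\lambda)>0$ for every $\lambda>0$ (Lemma 9).

**Theorem 1 (percolation time).** *If $d=2$, then for every $\lambda>0$,*
$$\lim_{t\to\infty}\frac{\log t}{t}\log\mathbb P(T_{\rm perc}>t)=-2\pi H(\lambda).$$
*If $d\ge3$ and $H(\lambda)>0$, then $-t^{-1}\log\mathbb P(T_{\rm perc}>t)$ converges to a limit in $(0,\infty)$.*

We show in Lemma 8 that $-\log\mathbb P(T_{\rm det}>t)\sim\kappa\,\sigma(t)$ for some $\kappa\in(0,\infty)$, with $\kappa=2\pi\lambda$ in the plane.

**Theorem 2 (broadcast time).** *In cases (G) and (U), in probability,*
$$\frac{T_{\rm bc}}{\log n\,\log\log n}\to\frac1{2\pi\lambda}\quad(d=2),\qquad\qquad \frac{T_{\rm bc}}{\log n}\to\frac1\kappa\quad(d\ge3).$$

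In particular, the broadcast bound stated in [GG, Theorem 1] is false for $d=2$ and $\epsilon<1$. For $d\ge3$ it holds even with $\epsilon=0$. We do not treat $d=1$.

The two planar constants differ. To stay out of the infinite component, a vertex only needs its surroundings thinned until they stop percolating. To stay uninformed, it must meet almost nobody.

The upper bounds come from Theorem 3 and Proposition 4, which concern arbitrary increasing events. We bound the probability of avoiding such an event by an operator norm, as for walks on expanders [AKS]. A capacity estimate shows that a state of small Dirichlet energy has large insertion rates outside a set of small volume. Large insertion rates then give approximate domination of a Poisson process. This last step is a robust version of Preston's comparison criterion (see [GK]), and its proof uses the Poisson–Föllmer process (see [KL]). The form of $H$ was suggested by the rate functions in [CG] and [LS].

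We use the Mecke equation and the Harris–FKG inequality for Poisson processes [LP2]. Harris's inequality extends to monotone events of the particles and edge variables by first conditioning on the particles. Constants $c,C$ may change from line to line.

## 2. Hitting increasing events

In this section each particle has one of $J$ types. Configurations are point sets in $\mathbb R^d\times\{1,\dots,J\}$ of at most polynomial growth. For $\rho\in[0,\infty)^J$, let $\Pi_\rho$ be a Poisson process with these intensities, and let $\pi_\rho$ be its law. Vectors are compared coordinatewise. An *increasing function* is a measurable $[0,1]$-valued function that does not decrease when particles are added.

Fix $\nu\in(0,\infty)^J$, and let $(\omega_s)$ be the Brownian system started from $\pi_\nu$. For increasing $F$ with $F(\emptyset)=0$, put
$$H_F(\nu)=\inf\Big\{\sum_j(\sqrt{\nu_j}-\sqrt{\rho_j})^2:\ \pi_\rho(F)=0\Big\}.$$
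This is continuous in $\nu$, and the infimum may be restricted to $\rho\le\nu$.

**Theorem 3.** *If $H_F(\nu)>0$, then as $t\to\infty$, uniformly in $x_0,x_1,\ldots\in\mathbb R^d$,*
$$\mathbb E\prod_{k=0}^{t-1}\big(1-F(\omega_k-x_k)\big)\le\begin{cases}\exp\{-(2\pi H_F(\nu)-o(1))\,t/\log t\},&d=2,\\ e^{-ct},&d\ge3.\end{cases}$$

For the broadcast time we also need to know that avoiding many separated events is much more costly.

**Proposition 4.** *Let $\rho_j<\nu_j$ for all $j$, and let $\theta,B>0$. There is $M$ such that the following holds for all large $t$. For each $k<t$, let $F_{k,1},\dots,F_{k,M}$ be increasing functions with $\pi_\rho(F_{k,i})\ge\theta$. Suppose they are determined by the particles in $M$ Borel sets, which may depend on $k$, at mutual distance at least $\sqrt t/\log t$. Then*
$$\mathbb E\prod_{k=0}^{t-1}\prod_{i=1}^M\big(1-F_{k,i}(\omega_k)\big)\le e^{-B\sigma(t)}.$$

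### 2.1 Reduction to a Dirichlet form

Fix $\varepsilon>0$, and put $\nu'=\nu/(1+\varepsilon)$ and $m=\varepsilon/t$. Wake each particle at time $0$ with probability $1/(1+\varepsilon)$, and otherwise at a uniform time in $[0,t]$. Remove it an exponential time of rate $m$ after it wakes.

On $[0,t]$, the awake particles form the stationary process in which particles diffuse, die at rate $m$, and are born with intensity $m\nu'$. By monotonicity it suffices to prove our bounds for this process, which we now call $(\omega_s)$. Write
$$\pi=\pi_{\nu'},\qquad |\nu|=\sum_j\nu_j,\qquad\psi(\rho)=\sum_j\Big(\sqrt{\nu'_j}-\sqrt{\rho_j}\Big)^2.$$
The function $\psi$ is convex.

Let $A=m-\frac12\Delta$, with quadratic form $\mathcal Q(k)=\frac12\int|\nabla k|^2+m\int k^2$. The semigroup $P_s=e^{-s\mathcal L}$ of the process acts on the $n$th Poisson chaos of $L^2(\pi)$ as $(e^{-sA})^{\otimes n}$. Indeed, it maps the exponential vector $e^{-\int k\,d\nu'}\prod_{z\in\omega}(1+k(z))$ to the exponential vector of $e^{-sA}k$. In particular, $P_s$ is self-adjoint.

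Let $D_zf(\omega)=f(\omega+\delta_z)-f(\omega)$. If $f=\sum_nI_n(f_n)$ is the chaos expansion of a function in the form domain of $\mathcal L$, then $D_zf=\sum_n nI_{n-1}(f_n(z,\cdot))$ by [LP1]. So the Dirichlet form is
$$\mathcal E(f)=\sum_n n\cdot n!\,\|(A^{1/2}\otimes I)f_n\|^2=\sum_j\nu'_j\int\mathcal Q\big(D_{(\cdot,j)}f(\omega)\big)\,\pi(d\omega).\tag{2.1}$$

From now on, $f$ is a unit vector in the form domain, and $\mu$ is the probability measure $f^2\pi$. For a $[0,1]$-valued function $h$, regarded as a multiplication operator,
$$\|P_{1/2}hP_{1/2}\|\le\sup_f e^{-\mathcal E(f)}\mu(h).\tag{2.2}$$
To see this, take a unit vector $\phi$ and write $P_{1/2}\phi=cf$. Jensen's inequality for the spectral measure of $f$ gives $1=c^2\|e^{\mathcal L/2}f\|^2\ge c^2e^{\mathcal E(f)}$. Since $\langle\phi,P_{1/2}hP_{1/2}\phi\rangle=c^2\mu(h)$, this proves (2.2).

The Markov property and $P_{1/2}1=1$ give
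$$\mathbb E\prod_{k<t}h_k(\omega_k)\le\prod_{k<t}\|P_{1/2}h_kP_{1/2}\|.\tag{2.3}$$

### 2.2 Small energy gives large insertion rates

For $f(\omega)\neq0$, define the insertion rate, or Papangelou intensity,
$$r_j(x,\omega)=\nu'_j\,f(\omega+\delta_{(x,j)})^2/f(\omega)^2.$$
Fix $v>0$. For a Borel set $W\subset\mathbb R^d$, let
$$\ell^W_j(\omega)=\sup\big\{y\in[0,\nu'_j]:\ \operatorname{vol}\{x\in W:r_j(x,\omega)<y\}\le v\big\}.$$
Thus $r_j\ge\ell^W_j$ on $W$ outside a set of volume at most $v$. Put
$$\Gamma=\int_0^\infty e^{-ms}\min\{v^{-1},(2\pi s)^{-d/2}\}\,ds,\qquad G(w)=\int_0^\infty e^{-ms-w^2/(2s)}(2\pi s)^{-d/2}ds.$$
For fixed $v$ and $\varepsilon$, as $t\to\infty$,
$$\Gamma\sim\frac{\log t}{2\pi}\ \ (d=2),\qquad\Gamma\asymp1\ \ (d\ge3),\qquad G(\sqrt t/\log t)=o(\Gamma).\tag{2.4}$$
In the plane, the last quantity is $O(\log\log t)$.

**Lemma 5.** *If $W_1,\dots,W_M$ are at mutual distance at least $w$, then*
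$$\sum_i\mu\big(\psi(\ell^{W_i})\big)\le\big(\Gamma+(M-1)G(w)\big)\,\mathcal E(f).$$

*Proof.* Fix $\omega$ and $j$, and put $k(x)=-\sqrt{\nu'_j}\,D_{(x,j)}f(\omega)/f(\omega)$. Then $k\ge\sqrt{\nu'_j}-\sqrt{r_j}$.

Discard the indices $i$ with $\ell_j^{W_i}=\nu'_j$. For the others, take any $0<b_i<\sqrt{\nu'_j}-(\ell^{W_i}_j)^{1/2}$. By the definition of $\ell$, there is $S_i\subset W_i$ of volume $v$ on which $k\ge b_i$. Let $e_i=\mathbf 1_{S_i}/v$ and $\phi=\sum b_ie_i$.

The formula $A^{-1}=\int_0^\infty e^{-ms}e^{s\Delta/2}ds$ gives $\langle e_i,A^{-1}e_i\rangle\le\Gamma$, and $\langle e_i,A^{-1}e_l\rangle\le G(w)$ for $i\ne l$. By Cauchy–Schwarz,
$$\Big(\sum b_i^2\Big)^2\le\langle k,\phi\rangle^2\le\mathcal Q(k)\langle\phi,A^{-1}\phi\rangle\le\mathcal Q(k)\big(\Gamma+(M-1)G(w)\big)\sum b_i^2.$$
Divide by $\sum b_i^2$ and let each $b_i$ increase to its bound. Then sum over $j$, integrate against $\mu$, and use (2.1). ∎

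### 2.3 Large insertion rates give domination

**Lemma 6.** *For each $W$ there is a random vector $0\le\tau\le\nu'$ with $\mathbb E\psi(\tau)\le\mu(\psi(\ell^W))$ and the following property. For every $\rho\le\nu'$ and every increasing $F$ determined by the particles in $W$,*
$$\mu(F)\ge\pi_\rho(F)-\mathbb P(\tau\not\ge\rho)-v|\nu|.$$

*Proof.* Sample $\omega$ from $\mu$ and give its points independent uniform labels in $(0,1)$. Let $\omega^{<s}$ consist of the points with labels below $s$. Let $\mathcal F_s$ be generated by these points and their labels. Write $\ell=\ell^W(\omega)$, and set
$$\bar\ell(s)=\mathbb E[\ell\mid\mathcal F_s],\qquad\tau(s)=\int_0^s\bar\ell(s')\,ds',\qquad\tau=\tau(1).$$
Bayes' formula gives a version of $\bar\ell(s)$ that is a measurable function of $(s,\omega^{<s})$. Jensen's inequality gives the bound on $\mathbb E\psi(\tau)$.

Suppose first that $F$ is determined by a bounded subset of $W$. Put $\Phi(\xi,y)=\mathbb EF(\xi+\Pi_y)$. This is smooth in $y$, with $\partial_{y_j}\Phi=\int D_{(x,j)}\Phi\,dx$. Consider
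$$Y_s=\Phi\big(\omega^{<s},(\rho-\tau(s))_+\big).$$
Then $Y_0=\pi_\rho(F)$ and $Y_1\le F(\omega)+\mathbf 1\{\tau\not\ge\rho\}$.

A point $z$ with label $s$ makes $Y$ jump by
$$K_s(z)=D_z\Phi\big(\omega^{<s},(\rho-\tau(s))_+\big)\in[0,1].$$
This quantity is $\mathcal F_s$-measurable and vanishes for $z$ outside $W$. By the Mecke equation, the expected sum of the jumps is at least
$$\int_0^1\sum_j\int_W\mathbb E\big[K_s(x,j)\,r_j(x,\omega)\big]\,dx\,ds.$$
This is only an inequality because we drop the configurations on which $f$ vanishes.

Between its finitely many jumps, $Y$ is absolutely continuous, with derivative at least $-\sum_j\bar\ell_j(s)\int K_s(x,j)\,dx$. In expectation we may replace $\bar\ell(s)$ by $\ell$ here. Hence
$$\mathbb EY_1-Y_0\ge-\sum_j\mathbb E\int_W\big(\ell_j-r_j(x,\omega)\big)_+dx\ge-v|\nu|,$$
which is the claim.

For general $F$, let $F_N(\omega)$ be the mean of $F$ when the configuration outside the ball of radius $N$ is replaced by a sample from $\pi$. Then $F_N$ is increasing and is determined by a bounded subset of $W$. Since $\rho\le\nu'$, we have $\pi_\rho(F_N)\ge\pi_\rho(F)$. By martingale convergence, $F_N\to F$ almost surely under $\pi$, and hence under $\mu$. Apply the first case to $F_N$ and let $N\to\infty$. ∎

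### 2.4 Proof of Theorem 3

Fix $0<H<H'<H_F(\nu)$, and choose $\varepsilon$ so that $H'<H_F(\nu')$. Rounding down to a fine grid gives a finite set $\mathcal R$ of vectors $\rho\le\nu'$ such that:

- every $y\le\nu'$ with $\psi(y)\le H'$ dominates a member of $\mathcal R$;
- $\psi(\rho)<H_F(\nu')$ for all $\rho\in\mathcal R$.

Choose $m_0>0$ so small that the second property also holds for $e^{-m_0}\rho$. Put $q=(1-H/H')/|\mathcal R|$.

We first replace $F$ by an event of probability close to one. Let $\tilde F(\omega)$ be the mean of $F$ after each particle is kept with probability $e^{-m_0}$ and moved by a standard Gaussian vector. Then $\tilde F$ is increasing, and $\tilde F\le P_1F$ when $m\le m_0$. For $\rho\in\mathcal R$, we have $\pi_\rho(\tilde F)=\pi_{e^{-m_0}\rho}(F)>0$.

Gaussian densities are positive, so the event $\{\tilde F>0\}$ is unchanged when finitely many particles are moved. By the Hewitt–Savage law, applied to the contents of the unit cubes, it has $\pi_\rho$-probability one. We can therefore choose $\eta>0$ with $\pi_\rho(\tilde F\ge\eta)\ge1-q/3$ for all $\rho\in\mathcal R$. Take $v=q/(3|\nu|)$ and $W=\mathbb R^d$.

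Suppose $\mathcal E(f)\le H/\Gamma$. Lemmas 5 and 6 give $\mathbb E\psi(\tau)\le H$. By Markov's inequality, $\mathbb P(\tau\ge\rho)\ge q$ for some $\rho\in\mathcal R$. Lemma 6 then gives $\mu(\tilde F\ge\eta)\ge q/3$. For large $t$, it follows that
$$\frac{\eta q}3\le\mu(P_1F)=\mathbb E\big[f(\omega_0)^2F(\omega_1)\big]\le2\mu(F)+2\,\mathbb E\big(f(\omega_0)-f(\omega_1)\big)^2\le2\mu(F)+4\mathcal E(f).$$
Thus every $f$ satisfies
$$\mathcal E(f)+\mu(F)\ge\min\{H/\Gamma,\ \eta q/12\}.$$
By (2.2), (2.3) and translation invariance, the expectation in the theorem is at most $\exp(-t\min\{H/\Gamma,\eta q/12\})$. Now use (2.4), and in the plane let $H\uparrow H_F(\nu)$. ∎

### 2.5 Proof of Proposition 4

Choose $\varepsilon$ so that $\nu'_j>\rho_j$ for all $j$. Put $\eta=e^{-B}/3$ and $v=\eta/|\nu|$. Choose $M_1$ with $(1-\theta)^{M_1}\le\eta$, and let $M=M_1M_2$, with $M_2$ fixed below.

Fix $k$ and split the functions into $M_2$ groups of size $M_1$. For group $i$, let $W_i$ be the union of its sets, and let $1-F_i$ be the product of its factors $1-F_{k,l}$. By independence, $\pi_\rho(F_i)\ge1-\eta$. By (2.2) and (2.3), it suffices to show that
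$$e^{-\mathcal E(f)}\min_i\mu(1-F_i)\le e^{-B\sigma(t)/t}\qquad\text{for every }f.$$

We may assume $\mathcal E(f)\le B\sigma(t)/t$. Lemma 5 and (2.4) then give $\sum_i\mu(\psi(\ell^{W_i}))\le C_1$ for large $t$, where $C_1$ does not depend on $M_2$. So for some $i$, the vector of Lemma 6 satisfies $\mathbb E\psi(\tau)\le C_1/M_2$.

On $\{\tau\not\ge\rho\}$, the value $\psi(\tau)$ is bounded below by a positive constant. Hence $\mathbb P(\tau\not\ge\rho)\le\eta$ if $M_2$ is large. Lemma 6 gives $\mu(1-F_i)\le3\eta=e^{-B}$. This suffices because $\sigma(t)\le t$. ∎

## 3. Detection and the upper bound in Theorem 1

**Lemma 7.** *Let $r\ge1$ and let $I\subset[k,k+1)$ be an interval. Consider an added vertex with mark at least $\varepsilon$ that stays in a ball of radius $r$ during $I$. The expected number of particles joined to it by an edge longer than $r$ at some time in $I$ is at most $C_\varepsilon r^{-a}$. The same holds on the torus.*

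*Proof.* Take a particle with mark $v$. Let $x$ be its position relative to the centre of the ball at the start of $I$, and let $D$ be its maximal displacement during $I$. By (1.1), such an edge requires
$$U^k\le C(\varepsilon v)^{-b}\max\{r,|x|-r-D\}^{-d-a}.$$
The integral of the right side over $x$ and $v$ is at most $C_\varepsilon(r+D)^dr^{-d-a}$. Take the expectation over $D$. ∎

A *reduction* of the model is obtained as follows. Keep only the particles with marks in disjoint intervals $I_1,\dots,I_J$, regarded as types with intensities $\nu_j=\lambda|I_j|$. Then lower the connection probabilities so that they depend only on displacements and types. The root is a type of its own, whatever its mark.

Given the paths, the graphs at different integer times are independent. Let $F(\omega)$ be the conditional probability of an increasing event of the reduced graph, with the root at the origin. Given the root's path $\xi$, that event fails at all integer times $k<t$ with probability $\mathbb E\prod_{k<t}(1-F(\omega_k-\xi_k))$. So Theorem 3 applies.

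**Upper bound in Theorem 1.** Partition $[\varepsilon,1]$ into intervals such that
$$g_{ij}:=\inf_{I_i\times I_j}g\ge(1-\varepsilon)\sup_{I_i\times I_j}g.$$
Use the reduction with kernel $g_{ij}$, and with kernel $g(1,1)$ for edges at the root. Let $F$ be the conditional probability that the root's component is infinite.

Suppose $\rho\le\nu$ and $\pi_\rho(F)=0$. Then the reduced graph does not percolate under $\pi_\rho$. Otherwise, by stationarity, an infinite component would have a vertex near the origin with positive probability, and the root could attach to it.

By scaling, the graph with kernel $g_{ij}/(1-\varepsilon)$ and intensities $(1-\varepsilon)\rho$ does not percolate either. So the function equal to $(1-\varepsilon)\rho_j/|I_j|$ on $I_j$, and to $0$ on $(0,\varepsilon)$, does not percolate in the original model. The triangle inequality gives
$$\sqrt{H(\lambda)}\le\sqrt{H_F(\nu)+\lambda\varepsilon}+\varepsilon\sqrt\lambda.$$
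Theorem 3 with small $\varepsilon$ now gives exponential decay for $d\ge3$. Letting $\varepsilon\to0$ gives the planar upper bound.

**Existence of the limit for $d\ge3$.** Let $q(k)$ be the probability that the root's component is finite throughout $[0,k)$. Given the root's path and mark, these events for successive intervals of length $k$ are positively correlated, by Harris's inequality. The conditional probability of each depends only on the mark and on the increments of the path in its own interval.

Average over the path, and apply Jensen's inequality to the mark. This gives $q(jk)\ge q(k)^j$. Since $q$ is monotone, $-k^{-1}\log q(k)$ converges to its infimum.

Given the root's path and mark, the number of particles it meets in $[0,1)$ is Poisson. Its mean is finite by Lemma 7. So $q(1)>0$ and the limit is finite. This proves Theorem 1 for $d\ge3$.

For $d=2$, put $R=\exp\sqrt{\log t}$. We use two standard facts.

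- Brownian motion stays in the disc of radius $\log t$ up to time $t$ with probability $e^{-O(t/\log^2t)}$.
- The unit Wiener sausage up to time $T$ has mean area $(2\pi+o(1))T/\log T$ [Sp]. By scaling, the same holds for radius $R$ or $2R$ when $T\sim t$.

**Lemma 8.** *There is $\kappa\in(0,\infty)$ with $-\log\mathbb P(T_{\rm det}>t)\sim\kappa\sigma(t)$. For $d=2$, $\kappa=2\pi\lambda$.*

*Proof.* For the upper bound on the probability, apply Theorem 3 with one type and
$$F(\omega)=1-\prod_{x\in\omega}(1-p(x;1,1)).$$
Here $H_F(\lambda)=\lambda$. For $d\ge3$, the argument above shows that the limit exists and is finite.

For $d=2$, suppose the root has mark at least $1/2$ and stays within distance $\log t$ of the origin. The number of particles it meets is Poisson. Each of them either enters the disc of radius $2R$ or uses an edge longer than $R$. So the mean is at most $(2\pi\lambda+o(1))t/\log t+CtR^{-a}$. This gives the matching lower bound. ∎

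## 4. The planar lower bound in Theorem 1

Let $d=2$, let $t$ be an integer, and let $\rho_0$ be non-percolating. Fix $\varepsilon\in(0,1/2)$ and put
$$\zeta=1-\varepsilon,\qquad\rho_1(u)=\rho_0(u)\mathbf 1\{u\ge\varepsilon,\ \rho_0(u)\ge\varepsilon\},\qquad\rho=\zeta^4\rho_1.$$
Condition on a root mark of at least $1/2$ and a root path that stays within distance $\log t$ of the origin. These restrictions cost a factor $e^{-o(t/\log t)}$. All estimates below are uniform in the path and mark.

**Step 1: a subcritical comparison graph.** Let $p'(z;u,v)=\varphi((|z|-2\eta)_+^2/g(u,v))$. For small $\eta\in(0,1)$,
$$\zeta\,p'(z;u,v)\le p(\sqrt\zeta\,z;u,v).$$
For $|z|\ge2\eta/(1-\sqrt\zeta)$ this follows from monotonicity. For smaller $z$ it follows from $g\ge g(1,1)$ and continuity of $\varphi$ at $0$.

By scaling, the graph with intensity $\zeta\rho_1$ and connection function $\zeta p'$ does not percolate. On a locally finite graph, percolation for the site model implies percolation for the bond model with the same parameter [Ha]. Hence the graph with intensity $\zeta^2\rho_1$ and connection function $p'$ does not percolate.

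We now use [CL, Theorem 1.2]. It implies that a stationary marked random connection model with $\sup_{u,v}\int p'(z;u,v)dz<\infty$ has finite mean cluster size at every intensity strictly below the critical one, uniformly over almost all marks. Our marks are at least $\varepsilon$, so this applies. Thus at intensity $\zeta^3\rho_1$, the mean cluster size for $p'$ is bounded by some $\chi<\infty$.

**Step 2: thinning by occupation time.** Extend the stationary system to the time interval $[-t',t+t']$, where $t'=t/\log t$. The marked paths form a Poisson process of intensity $\lambda\,d\mathbb W\,du$, where $\mathbb W$ is Wiener measure started from Lebesgue measure. Put
$$V(x)=\frac{2\cdot\mathbf 1\{|x|<R\}}{R^2\log t},\qquad L=\int_{-t'}^{t+t'}V(X_s)\,ds.$$

The Kallianpur–Robbins law [KR] says that $2/\log T$ times the occupation time of the unit disc up to time $T$ converges in law to a standard exponential variable. By scaling,
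$$\mathbb E_x\exp\Big(-\beta\int_0^sV(X_{s'})ds'\Big)\to\frac1{1+\beta},\tag{4.1}$$
uniformly for $|x|<R$, $s\in[t',2t]$ and bounded $\beta$. Uniformity in $x$ holds because Brownian motions started in the unit disc can be coupled within a tight time.

Write $1-e^{-\beta L}=\int\beta V(X_s)\exp(-\beta\int_s^{t+t'}V)\,ds$. Since $\int V\,dx=2\pi/\log t$, the Markov property and (4.1) give
$$\int(1-e^{-\beta L})\,d\mathbb W=\Big(\frac\beta{1+\beta}+o(1)\Big)\frac{2\pi t}{\log t}.\tag{4.2}$$
For $\beta=\infty$ we read $e^{-\beta L}$ as $\mathbf 1\{L=0\}$. Then (4.2) is the Wiener sausage estimate.

Let $\beta(u)=\sqrt{\lambda/\rho(u)}-1$. Its finite values are bounded. Let $\mathbb Q$ be the law under which each path is retained with probability $e^{-\beta(u)L}$. Then
$$\frac{d\mathbb Q}{d\mathbb P}=\exp\Big(\lambda\iint(1-e^{-\beta L})\,d\mathbb W\,du\Big)\prod_{\rm paths}e^{-\beta L}.$$
For $\alpha>1$, the Laplace functional and (4.2) give
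$$\log\mathbb E\Big[\Big(\frac{d\mathbb Q}{d\mathbb P}\Big)^\alpha\Big]=\frac{2\pi\lambda t}{\log t}\Big(\int_0^1\Big[\frac{\alpha\beta}{1+\beta}-\frac{\alpha\beta}{1+\alpha\beta}\Big]du+o(1)\Big).$$
The integrand is at most $\alpha(\alpha-1)(\beta/(1+\beta))^2$, and $\lambda(\beta/(1+\beta))^2=(\sqrt\lambda-\sqrt\rho)^2$. By Hölder's inequality, every event $E$ satisfies
$$\log\mathbb P(E)\ge\frac\alpha{\alpha-1}\log\mathbb Q(E)-\Big(\alpha\int_0^1(\sqrt\lambda-\sqrt\rho)^2du+o(1)\Big)\frac{2\pi t}{\log t}.\tag{4.3}$$

**Step 3: the root's component under $\mathbb Q$.** Split each unit interval of $[0,t)$ into $\lceil\log t\rceil$ equal parts. For one such part $I$, let $G_I$ contain every edge that is present at some time in $I$.

Call a particle *inner* if, at the start of $I$, it is within distance $R-1$ of the origin, and it stays within distance $\eta$ of that position during $I$. Apply (4.1) to its path before $I$ and after $I$. This shows that under $\mathbb Q$ the starting positions and marks of inner particles have intensity at most
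$$(1+o(1))\lambda/(1+\beta(u))^2\le\zeta^3\rho_1(u).$$
Edges of $G_I$ between inner particles have probability at most $p'$.

Let $\mathcal C$ be the root's component in $G_I$ using only inner particles. The root has $O(\log^2t)$ inner neighbours on average. Step 1 and the Mecke equation give $\mathbb E_{\mathbb Q}|\mathcal C|\le C\log^2t$. Consider three events.

1. $|\mathcal C|>\sqrt R/4$. This has probability at most $CR^{-1/2}\log^2t$.
2. Some particle visits the disc of radius $R$ during $I$ and moves by more than $\eta$ during $I$. This has probability at most $CR^2t^{-c}$.
3. Some particle $y$ has, at a time in $I$, an edge longer than $\sqrt R$ to the set $\mathcal C$ computed without $y$. By the Mecke equation and Lemma 7, this has probability at most $CR^{-a/2}\log^2t$.

Suppose none of these occurs, and follow a self-avoiding path from the root in $G_I$. If its vertices so far lie in $\mathcal C$, the next edge has length at most $\sqrt R$. The next vertex therefore visits the disc of radius $R/2$, so it is inner. By induction, the root's component in $G_I$ equals $\mathcal C$.

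Hence that component is finite with $\mathbb Q$-probability at least $1-R^{-c}$. Under $\mathbb Q$ the paths still form a Poisson process, so Harris's inequality gives
$$\mathbb Q(T_{\rm perc}\ge t)\ge(1-R^{-c})^{t\lceil\log t\rceil}=e^{-o(t/\log t)}.$$
Insert this in (4.3). Let $t\to\infty$, then $\alpha\downarrow1$ and $\varepsilon\downarrow0$, and take the infimum over $\rho_0$. This completes the proof of Theorem 1. ∎

## 5. Static input for the broadcast time

The proof of Theorem 2 uses (G) and (U) only through (S1) and (S2) below.

**Lemma 9.** *In cases (G) and (U), $H(\lambda)>0$ and the following hold.*

**(S1)** *There is $C_0$ such that, with probability $1-O(1/n)$, the static graph on the torus has at most one component with at least $K:=\lceil(\log n)^{C_0}\rceil$ vertices.*

**(S2)** *There are a reduction with bounded edge lengths, intensities $\rho_j<\nu_j$, and $\theta>0$ with the following property. For every $C$ and all large $w$, the root's component in the slab $\{|x_1|\le w\}$ has at least $w^C$ vertices with $\pi_\rho$-probability at least $\theta$.*

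*Proof.* Call a cube of side $s$ *good* if the graph restricted to it has a crossing component (one that comes within one edge length of every face), and no other component of diameter at least $s/10$. For the supercritical Gilbert graph and for supercritical Bernoulli site percolation, a large cube is good with probability at least $1-e^{-cs}$; see [PP] and [Pe, Chapters 9–10].

If two good cubes differ by a shift of at most $s/4$ along an axis, their crossing components intersect. This has two consequences for these models.

(a) Cover the torus by cubes of side $s\approx\log^2n$, centred on a grid of mesh between $s/8$ and $s/4$. With probability $1-O(1/n)$ all are good. A single component then meets every cube, and all other components have diameter $O(s)$.

(b) With probability bounded below, the root is connected to distance $w/3$. Take a chain of $w^C$ overlapping cubes of side $w$ in the second coordinate direction, with the first centred at the root. All are good with probability $1-o(1)$. So the conclusion of (S2) holds.

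*Case (G).* With probability $1-O(1/n)$, no ball of radius $O(\log^2n)$ contains $(\log n)^{2d+1}$ particles. So (a) gives (S1). Statement (b), at an intensity in $(\lambda_c,\lambda)$, gives (S2).

*Case (U).* Call particles with marks in $[\varepsilon,2\varepsilon]$ *hubs*, and those with marks in $[1/2,1]$ *connectors*. Give these types the intensities $\rho=\nu/4$. Join a hub and a connector with probability
$$\tfrac12p(z;2\varepsilon,1)\ge c\min\{1,(\varepsilon^\gamma|z|^d)^{-\delta}\}.$$
Tile space, or the torus, by equal cubic cells of volume between $\Lambda/\varepsilon$ and $2\Lambda/\varepsilon$, where $\Lambda\ge1$. A cell contains a hub with probability at least $1-e^{-\lambda\Lambda/4}$. Choose one hub in each cell that has one.

Take the chosen hubs $x,y$ of two adjacent cells. Consider the connectors in the cell of $x$ that lie within distance $\varepsilon^{-\gamma/d}$ of $x$. The number joined to both hubs is Poisson with mean at least
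$$c\,\varepsilon^{-\gamma}(\varepsilon^{1-\gamma}/\Lambda)^\delta=c\Lambda^{-\delta}\varepsilon^{\delta-\gamma(\delta+1)}.$$
This tends to infinity as $\varepsilon\to0$.

Call a cell open if its hub is linked in this way to hubs of all $2d$ adjacent cells. These events have a fixed range of dependence. Their probability approaches one if we take $\Lambda$ large and then $\varepsilon$ small. By [LSS], the open cells dominate supercritical Bernoulli site percolation. The root attaches to the hub of its cell with probability bounded below, so (b) gives (S2).

If a function $\tilde\rho$ satisfies $\int(\sqrt\lambda-\sqrt{\tilde\rho})^2\le\lambda\varepsilon/4$, the triangle inequality gives $\int_{I_j}\tilde\rho\ge\nu_j/4$ for both types. So $\tilde\rho$ percolates, and $H(\lambda)\ge\lambda\varepsilon/4$.

For (S1), write the graph as $G'\cup G''$, where the edges of $G'$ and $G''$ are independent with probabilities $p/(2-p)\ge p/2$ and $p/2$. By (a), with probability $1-O(1/n)$, $G'$ has a component $\mathcal B$ within distance $C\log^2n$ of every point.

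Reveal $G'$, and the edges of $G''$ with both ends outside $\mathcal B$. Each vertex outside $\mathcal B$ now has, independently, a $G''$-edge to $\mathcal B$ with probability at least $c(\log n)^{-2d\delta}$. A component of the complement of $\mathcal B$ with at least $(\log n)^{2d\delta+2}$ vertices therefore fails to attach with probability at most $e^{-c\log^2n}$. A union bound proves (S1). ∎

## 6. Proof of Theorem 2

For large $n$, let $t_n\to\infty$ solve $\kappa\sigma(t_n)=\log n$. We must show that $T_{\rm bc}/t_n\to1$ in probability.

Fix $\varepsilon\in(0,1)$, and put $r=n^{\varepsilon/(4d)}$ and $s=\lceil\varepsilon t_n\rceil$. Call a component *large* if it has at least $K$ vertices. Call a particle *slow* if it stays within distance $r$ of its starting point up to time $\log^2n$. A given particle is slow except with probability $e^{-n^c}$.

Construct the torus system by projecting the particles that start in the fundamental cube centred at the origin. Except with probability $e^{-n^c}$, it agrees with the system on $\mathbb R^d$ inside the ball of radius $n^{1/(2d)}$ up to time $\log^2n$.

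### 6.1 Every vertex meets a messenger

**Lemma 10.** *Let $s\le t\le3t_n$ be an integer. Let $I$ be a half-open interval of length $t$ with integer endpoints. Let $I'$ be a set of $s$ consecutive integers at distance at least $s$ from $I$. Suppose both lie in $[0,\log^2n]$. On the torus, except with probability $e^{-(\kappa-o(1))\sigma(t)}$, some particle has both of these properties:*

- *it is adjacent to the root at some time in $I$;*
- *at some time in $I'$, it lies in a large component of the graph without the root.*

*Proof.* We work on $\mathbb R^d$ and delete all edges longer than $r$. Up to an error $e^{-n^c}$, the required event is then witnessed within distance $(K+5)r$ of the origin. So the bound transfers to the torus.

Given the root's path and mark $u$, the particles it meets during $I$ form a Poisson process. Let $N_r$ be their mean number, and let $N$ be the mean before deleting edges. If the root is slow and $u\ge1/2$, Lemma 7 gives $N-N_r\le Ctr^{-a}=o(1)$. Since $N_r$ is nonincreasing in $u$, Lemma 8 gives
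$$\mathbb Ee^{-N_r}\le2\,\mathbb E[e^{-N_r};u\ge1/2]\le e^{-(\kappa-o(1))\sigma(t)}.$$
Thin these particles independently so that their mean number is $N'=\min\{N_r,\kappa\sigma(t)\}$. Call the retained ones *messengers*, and let $Z$ be their number. The same exponential bound holds for $\mathbb Ee^{-N'}$.

Fix $\eta\in(0,1)$ and let $l=\lceil\eta\sigma(t)\rceil$. By Jensen's inequality,
$$\mathbb P(Z<l)\le\eta^{-l}\,\mathbb Ee^{-(1-\eta)N'}\le\exp\Big\{-\Big((1-\eta)\kappa-\eta\log\frac1\eta-o(1)\Big)\sigma(t)\Big\}.\tag{6.1}$$

It remains to bound the probability that some $l$ messengers all avoid large components at all times in $I'$. Given the root, the multivariate Mecke equation bounds this by
$$\frac{(N')^l}{l!}\,P_*\le e^{\kappa\sigma(t)}P_*.$$
Here $P_*$ is the probability that $l$ independent messengers, added to an independent Poisson system, all do so. We claim that $-\log P_*/\sigma(t)\to\infty$, uniformly in the root's path and mark.

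Fix $B$. Take $\rho,\theta$ from (S2) and $M$ from Proposition 4, and put $w=\sqrt s/\log s$. Given its path during $I$, an added messenger moves as a Brownian motion forwards after $I$ and backwards before $I$. So at a time $k\in I'$, the first coordinates of the $l$ messengers are independent, with densities at most $(2\pi s)^{-1/2}$.

Suppose no $M$ of these coordinates are pairwise at least $3w$ apart. Then there is a set of $M$ of them such that each of the others is within $3w$ of this set. The probability that this happens for some $k\in I'$ is at most
$$s\,l^M(3M/\log s)^{l-M}=\exp\{-(\eta+o(1))\sigma(t)\log\log s\}.$$

Otherwise, at every $k\in I'$ we can choose $M$ messengers whose slabs of half-width $w$ are at mutual distance at least $w$. Condition on the messengers' paths. Let $F_{k,i}$ be the probability, given the Poisson particles, that the $i$th chosen messenger has a large component in its slab in the reduced graph.

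Since $K\le w^C$ for some $C$, (S2) gives $\pi_\rho(F_{k,i})\ge\theta$. These events use disjoint sets of edge variables. Proposition 4 therefore bounds the probability that they all fail by $e^{-B\sigma(s)}$. As $\sigma(s)\ge c_\varepsilon\sigma(t)$ and $B$ is arbitrary, the claim follows.

Finally, let $\eta\downarrow0$ in (6.1). ∎

### 6.2 Upper bound

Consider the torus graph without the root. By (S1), with high probability it has at most one large component at each integer time up to $\log^2n$. As in [PSSS], we check that consecutive large components share a vertex.

By (S2) and Harris's inequality, an added particle in $\mathbb R^d$ lies in large components of the reduced graph at both times $k$ and $k+1$ with probability at least $\theta^2$. The edges of that graph have bounded length. So with probability at least $\theta^2/2$, this is witnessed by particles within distance $r$ of the added particle at time $k$.

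Take $\lfloor\sqrt n\rfloor$ disjoint balls of radius $2r$ in the torus. In each, count the particles that have this property and are within distance $1$ of the centre at time $k$. These counts are independent. Their means are bounded below by the Mecke equation, and their second moments are bounded. So all vanish with probability at most $e^{-c\sqrt n}$.

Thus, with high probability, once the large component is informed at an integer time, it is informed at all later integer times up to $\log^2n$.

Apply Lemma 10 with $I=[0,s)$ and $I'=[2s,3s)\cap\mathbb Z$. With high probability the large component is informed by time $3s$.

Next apply it with $I'=[3s,4s)\cap\mathbb Z$ and $I=[5s,5s+t)$, where $t=\lceil(1+\varepsilon)t_n\rceil$. By the Mecke equation, the expected number of vertices for which its conclusion fails is at most $\lambda n\cdot n^{-1-\varepsilon+o(1)}=o(1)$. Hence with high probability every vertex meets, during $I$, a particle that was informed during $I'$. This gives
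$$T_{\rm bc}\le(1+6\varepsilon+o(1))t_n.$$

### 6.3 Lower bound

Let $t=\lfloor(1-\varepsilon)t_n\rfloor$. In the torus system without the root, let $Z$ count the slow particles with mark at least $1/2$ that are isolated throughout $[0,t)$. Write $\mathbb EZ=\lambda nq_n$.

For a slow added particle with such a mark, the mean number of particles it meets on the torus exceeds the mean on $\mathbb R^d$ by at most $o(1)$. This follows from the coupling and Lemma 7. Isolation is more likely for larger marks, so Lemma 8 gives $q_n\ge n^{-1+\varepsilon-o(1)}$.

Now take two such added particles that start at least $10r$ apart. A particle that meets both is either not slow or uses an edge longer than $r$. The mean number of these is $o(1)$. By the formula for Poisson void probabilities, both added particles are counted with probability at most $(1+o(1))q_n^2$. For closer pairs we use the bound $q_n$. Therefore
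$$\mathbb EZ^2\le(1+o(1))(\mathbb EZ)^2+Cr^d\,\mathbb EZ.$$
Since $r^d=n^{\varepsilon/4}$ and $\mathbb EZ\ge n^{\varepsilon-o(1)}$, we have $Z\ge1$ with high probability.

By translation invariance, the root may be placed uniformly on the torus. Adding it then changes the law of the system by $O(n^{-1/2})$ in total variation. So with high probability the full system also has a vertex that is isolated throughout $[0,t)$. Whether or not that vertex is the root, $T_{\rm bc}\ge t$.

Since $\varepsilon$ was arbitrary, Theorem 2 follows. ∎
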